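# A short proof of the Mazza–Symonds exact sequence for groups acting on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazza and Symonds describe the stably invertible modules of a group acting on a tree by a six-term exact sequence. We give a short, self-contained proof. One map of triangles, applied over the whole group, shows that compatible isomorphisms glue. The same map of triangles, applied over a vertex stabiliser after parallel transport along the tree, shows that compatible objects glue. The exact sequence follows by taking units in a monoid. We use no theory of endotrivial modules, no complete resolutions and no ∞-categories, and the ground ring need not be noetherian.

## 1. Introduction

### Conventions

Let $k$ be a commutative ring of finite global dimension, and let $\otimes=\otimes_k$ with the diagonal action. Modules need not be finitely generated. A *lattice* is a module that is projective over $k$.

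A group $H$ is of *type $\Phi$* [Ta] if every $kH$-module that has finite projective dimension over all finite subgroups has finite projective dimension over $H$. The supremum of the finite projective dimensions of $kH$-modules is written $\operatorname{findim}kH$.

The *stable category* is the Verdier quotient
$$\mathcal S(H)=D^b(\operatorname{Mod}kH)/K^b(\operatorname{Proj}kH).$$
This is one of the four interchangeable definitions in [MS, §3], and we use no other. Short exact sequences give triangles in $\mathcal S(H)$, and modules of finite projective dimension become zero.

Every bounded complex is quasi-isomorphic to a bounded complex of lattices, and a projective module tensored with a lattice is projective. So the derived tensor product makes $\mathcal S(H)$ symmetric monoidal, with unit $k$. On lattices it is the ordinary tensor product, as in [MS]. Restriction along an injective homomorphism is triangulated and symmetric monoidal.

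Let $T(H)$ be the group of isomorphism classes of invertible objects of $\mathcal S(H)$, and put $A(H)=\operatorname{Aut}_{\mathcal S(H)}(k)$. As in any monoidal category, $A(H)$ is abelian and $a\otimes b=ab$ for $a,b\in A(H)$.

### The theorem

Let $G$ act on an oriented tree, with vertex set $V$, edge set $E$, and equivariant initial and terminal vertex maps $\iota,\tau:E\to V$. Choose sets of orbit representatives $V_0$ and $E_0$ with $\iota E_0\subseteq V_0$. For $e\in E_0$, choose $t_e\in G$ such that $e^+:=t_e^{-1}\tau e$ lies in $V_0$. Put
$$\mathcal S_V=\prod_{v\in V_0}\mathcal S(G_v),\qquad \mathcal S_E=\prod_{e\in E_0}\mathcal S(G_e).$$
Let $r:\mathcal S(G)\to\mathcal S_V$ be restriction. Let $\iota^*,\tau^*:\mathcal S_V\to\mathcal S_E$ be the functors whose $e$-components are, respectively, restriction along
$$G_e\subseteq G_{\iota e}\qquad\text{and}\qquad G_e\to G_{e^+},\quad g\mapsto t_e^{-1}gt_e .$$
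In [MS] these two are called $\operatorname{Res}$ and $\operatorname{Res}_f$.

**Theorem A.** *Suppose that every $G_v$ is of type $\Phi$, and that there is an integer $m$ with $\operatorname{findim}kG_v\le m$ for all $v$. Then $G$ is of type $\Phi$, and there is an exact sequence of abelian groups*
$$A(G)\xrightarrow{r}\prod_{v\in V_0}A(G_v)\xrightarrow{\iota^*-\tau^*}\prod_{e\in E_0}A(G_e)\xrightarrow{\partial}T(G)\xrightarrow{r}\prod_{v\in V_0}T(G_v)\xrightarrow{\iota^*-\tau^*}\prod_{e\in E_0}T(G_e).$$

The map $\partial$ is the following. Take a Gorenstein projective $kG$-module $K$ with a stable isomorphism $K\cong k$. (Any module that is "good" in the sense of §2 will do equally well.) Given $a=(a_e)$, represent each $a_e$ by a $kG_e$-endomorphism $\varphi_e$ of $K$. Then $\partial(a)$ is the cone of the $kG$-map determined by
$$kE\otimes K\to kV\otimes K,\qquad e\otimes x\mapsto \iota e\otimes x-\tau e\otimes\varphi_e(x)\quad(e\in E_0).\tag{1}$$

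The hypotheses of Theorem A are in force from now on. The stabilisers and the quotient graph may be infinite.

### Previous proofs

For noetherian $k$, Theorem A is the main theorem of Mazza and Symonds [MS, Theorem 7.4]. Their proof has four parts.

1. They construct complete resolutions, using results of Gedrich and Gruenberg [GG].
2. They prove finiteness and duality theorems for invertible modules over finite groups, and deduce that invertibility is detected on finite subgroups [MS, Theorems 6.2, 6.4, 6.5].
3. They glue modules by a cone, and compute its restrictions by recursively constructing a stable inverse [MS, Lemma 7.1].
4. They show that $\partial$ is constant on cosets and construct an inverse homomorphism for the induced map. Exactness at the second term is left to the reader.

Over a field there are two other treatments. Symonds [Sy, §5] handles amalgams and HNN extensions with two gluing constructions: the cone, and a strict gluing obtained by adding projective modules. Gómez [Go] constructs a stable module ∞-category, expresses it as a limit over the graph of groups, and computes $T(G)$ by a spectral sequence. Gómez and Pol [GP] have since extended ∞-categorical descent to noetherian rings of finite global dimension.

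### What is new

The contribution is a simpler proof, which also removes the noetherian hypothesis. It is organised around the following statement.

A *gluing datum* is a pair $(X,\varphi)$, where $X\in\mathcal S_V$ and $\varphi:\iota^*X\to\tau^*X$ is an isomorphism in $\mathcal S_E$. An *isomorphism* $(X,\varphi)\to(Y,\psi)$ is an isomorphism $\sigma:X\to Y$ with $\tau^*\sigma\circ\varphi=\psi\circ\iota^*\sigma$. Each $M\in\mathcal S(G)$ gives a datum
$$R(M)=(rM,c),\qquad\text{where $c_e$ is multiplication by $t_e^{-1}$}.$$

**Theorem B.**

*(i) Every gluing datum is isomorphic to $R(M)$ for some $M\in\mathcal S(G)$.*

*(ii) Every isomorphism $R(M)\to R(N)$ is the restriction of an isomorphism $M\to N$ in $\mathcal S(G)$.*

The new observation is that **one map of triangles proves both parts**. Over $G$ it gives (ii). Over a vertex stabiliser, parallel transport to the fixed vertex makes any datum constant, and the same map then gives (i). This replaces step 3 above, and no strict gluing is needed.

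Theorem B concerns all objects, so the inverse of a glued object can itself be glued. This removes step 2 entirely and makes step 4 formal. Step 1 is replaced by Lemma 2, which we prove directly.

The cone, and the idea of comparing it with the chain complex of the tree, come from [MS] and [Sy]. Gluing all objects is the viewpoint of [Go]. However, we never need the lifts in (ii) to be unique or coherent, so triangulated categories suffice. The last step follows the pattern of the Milnor–Bass sequence for units and Picard groups [Ba].

No result of these works is used in the proof. We assume only elementary homological algebra and the basic properties of triangulated categories and Verdier quotients.

## 2. Representing stable objects and maps

The augmented chain complex of the tree is exact and split over $k$. So for $H\le G$ and any $kH$-module $M$, there is an exact sequence
$$0\to kE\otimes M\xrightarrow{(\iota-\tau)\otimes1}kV\otimes M\xrightarrow{\ \varepsilon\ }M\to0.\tag{2}$$

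**Lemma 1.** *If a $kG$-module $M$ has finite projective dimension over every finite subgroup, then $\operatorname{pd}_{kG}M\le m+1$. In particular, $G$ is of type $\Phi$.*

*Proof.* By hypothesis, $M$ has projective dimension at most $m$ over each $G_v$, and hence over each $G_e$. The first two modules in (2) are direct sums of modules induced from these restrictions, so they have projective dimension at most $m$. ∎

Put $n=m+1+\operatorname{gldim}k$. For $H\le G$, call a $kH$-module *good* if it is an $n$-th syzygy in a projective resolution of some $kH$-module. Restrictions and conjugates of good modules are good. Gorenstein projective modules are syzygies of every order, so they are good.

The next lemma is of a known kind. The module $B$ in its proof goes back to [GG] (see also [ET]), and the argument with fractions to Buchweitz [Bu] and Orlov [Or].

**Lemma 2.** *Let $H\le G$.*

*(a) Every object of $\mathcal S(H)$ is isomorphic to a good module.*

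*(b) If $M$ is good and $N$ is any $kH$-module, then $\operatorname{Hom}_{kH}(M,N)\to\operatorname{Hom}_{\mathcal S(H)}(M,N)$ is onto. Its kernel consists of the maps that factor through a projective module.*

*Proof.* Let $B$ be the module of all functions $G\to k$, with $(gf)(x)=f(g^{-1}x)$. The inclusion $\eta:k\to B$ of the constant functions is split over $k$. We claim that
$$\operatorname{pd}_{kH}(B\otimes N)\le m+1\quad\text{for every $kH$-module }N.\tag{3}$$
Since $N$ is a summand of the restriction of $\operatorname{Ind}_H^GN$, we may assume $H=G$. Over a finite subgroup, $B$ is coinduced, hence induced, from the trivial group. Then $B\otimes N$ is also induced from the trivial group, so it has finite projective dimension over that finite subgroup. Lemma 1 gives (3).

(a) Truncating a projective resolution shows that every object is stably isomorphic to $N[j]$, for some module $N$ and some $j\ge0$. By (3), the exact sequence
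$$0\to N\to B\otimes N\to(B/k)\otimes N\to0$$
gives a stable isomorphism $N[1]\cong(B/k)\otimes N$. Hence every object is isomorphic to a module. Given an object $Y$, choose a module $N\cong Y[n]$. Then $Y\cong N[-n]\cong\Omega^nN$, which is good.

(b) Let $P$ be a free $kH$-module. The map $\eta\otimes P:P\to B\otimes P$ has a $kH$-linear retraction $\rho$, given on each copy of $kH$ by $f\otimes h\mapsto f(h)h$. Let $L$ be a lattice and $\xi:L\to P[i]$ a morphism in the derived category. By naturality of the derived tensor product,
$$\xi=\rho[i]\circ(B\otimes\xi)\circ(\eta\otimes L).$$
Thus $\xi$ factors through $B\otimes L$, and (3) shows that $\xi=0$ if $i>m+1$. A good module $M$ is an $(m+1)$-st syzygy of a lattice. Therefore
$$\operatorname{Ext}^i_{kH}(M,P)=0\quad\text{for all $i>0$ and all projective $P$.}\tag{4}$$

Now choose exact sequences $0\to N_{j+1}\to P_j\to N_j\to0$ with $N_0=N$ and $P_j$ projective. Their connecting maps compose to stable isomorphisms $s_j:N\to N_j[j]$.

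Stable maps into $N$ are fractions whose denominators $s:N\to Y$ have as fibre a bounded complex of projectives $Q$. For large $j$ there are no nonzero maps $Q\to N_j[j]$ in the derived category, so $s_j$ factors through $s$. The $s_j$ therefore suffice as denominators, and
$$\operatorname{Hom}_{\mathcal S(H)}(M,N)=\varinjlim_j\operatorname{Ext}^j_{kH}(M,N_j).$$
By (4) and the long exact sequence, the transition maps are bijective for $j\ge1$. The one for $j=0$ is onto, and its kernel consists of the maps that factor through $P_0\to N$. Conversely, any map that factors through a projective module is stably zero. ∎

Let $H\le G$ and let $Z$ be an $H$-set. A *family over $Z$* is a $kH$-module $X$ with a $k$-module decomposition $X=\bigoplus_{z\in Z}X_z$ such that $hX_z=X_{hz}$ and each $X_z$ is a good $kH_z$-module. A *map of families* is a $kH$-map $f:X\to Y$ that restricts to maps $f_z:X_z\to Y_z$.

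We have $X=\bigoplus\operatorname{Ind}_{H_z}^HX_z$, where $z$ runs over orbit representatives. So families, and $kH$-maps out of them, can be prescribed freely on orbit representatives.

**Lemma 3.** *Let $f:X\to Y$ be a map of families. If each $f_z$ is zero in $\mathcal S(H_z)$, then $f$ is zero in $\mathcal S(H)$. If each $f_z$ is invertible in $\mathcal S(H_z)$, then $f$ is invertible in $\mathcal S(H)$.*

*Proof.* In the first case, each $f_z$ factors through a projective module, by Lemma 2(b). Inducing and summing over orbit representatives shows that $f$ does too.

In the second case, use Lemma 2(b) to represent the stable inverses by homomorphisms on orbit representatives. Extend these to a map of families $f':Y\to X$, and apply the first case to $f'f-1$ and $ff'-1$. ∎

## 3. Gluing

Let $H\le G$. An *$H$-system* is a family $X$ over $V$, together with $k$-linear maps $\varphi_e:X_{\iota e}\to X_{\tau e}$ for $e\in E$. We require that $h\varphi_e=\varphi_{he}h$ for $h\in H$, and that each $\varphi_e$ be invertible in $\mathcal S(H_e)$.

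Let $M$ be a $kH$-module, or a bounded complex of them. A *trivialisation* of $X$ is a $kH$-linear (chain) map $\theta:X\to M$ whose components $\theta_v:X_v\to M$ satisfy:

- **(T1)** $\theta_{\tau e}\varphi_e=\theta_{\iota e}$ in $\mathcal S(H_e)$, for all $e\in E$;
- **(T2)** $\theta_v$ is invertible in $\mathcal S(H_v)$, for all $v\in V$.

The submodule $X_E=\bigoplus_{e\in E}e\otimes X_{\iota e}$ of $kE\otimes X$ is a family over $E$. Let $C(X)$ be the mapping cone of
$$d:X_E\to X,\qquad d(e\otimes x)=x-\varphi_e(x),$$
and let $\alpha:X\to C(X)$ be the inclusion. Since $\alpha d$ is null-homotopic, $\alpha$ satisfies (T1).

**Lemma 4 (comparison).** *Let $\theta:X\to M$ be a trivialisation of an $H$-system, where $M$ is a good module. Then there is an isomorphism $u:C(X)\to M$ in $\mathcal S(H)$ with $u\alpha=\theta$.*

*Proof.* Consider the diagram
$$\begin{array}{ccccc}
X_E&\xrightarrow{\quad d\quad}&X&\xrightarrow{\ \alpha\ }&C(X)\\[2pt]
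\big\downarrow{\scriptstyle p}&&\big\downarrow{\scriptstyle q}&&\\[2pt]
kE\otimes M&\xrightarrow{(\iota-\tau)\otimes1}&kV\otimes M&\xrightarrow{\ \varepsilon\ }&M,
\end{array}$$
where $p(e\otimes x)=e\otimes\theta(x)$, and $q(x)=v\otimes\theta(x)$ for $x\in X_v$. Both rows extend to distinguished triangles, the lower one by (2). By (T2) and Lemma 3, $p$ and $q$ are stable isomorphisms.

The two routes around the square differ by
$$e\otimes x\longmapsto\tau e\otimes(\theta_{\iota e}-\theta_{\tau e}\varphi_e)(x).$$
This is the composite of $\tau\otimes1$ with the map of families $X_E\to kE\otimes M$ whose components are $\theta_{\iota e}-\theta_{\tau e}\varphi_e$. It is stably zero by (T1) and Lemma 3.

So the square commutes in $\mathcal S(H)$ and extends to an isomorphism of triangles. Its third component $u$ satisfies $u\alpha=\varepsilon q=\theta$. ∎

**Lemma 5 (parallel transport).** *For every $G$-system $X$, the map $\alpha:X\to C(X)$ is a trivialisation.*

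*Proof.* Only (T2) remains. Fix $w\in V$ and put $H=G_w$. By restriction, $X$ is an $H$-system, with the same complex $C(X)$.

Use Lemma 2(b) to choose homomorphisms $\varphi'_e:X_{\tau e}\to X_{\iota e}$ that are stably inverse to $\varphi_e$. We choose them for $e\in E_0$ and translate, so that $g\varphi'_e=\varphi'_{ge}g$ for all $g$ and $e$.

Define $\theta_v:X_v\to X_w$ by following the geodesic from $v$ to $w$. Apply $\varphi_e$ along each edge $e$ crossed forwards, and $\varphi'_e$ along each edge crossed backwards. In particular, $\theta_w=1$. The resulting map $\theta:X\to X_w$ is a trivialisation of the $H$-system $X$:

- It is $kH$-linear, because $h\in H$ carries the geodesic from $v$ to $w$ to the geodesic from $hv$ to $w$.
- For each edge $e$, either $\theta_{\iota e}=\theta_{\tau e}\varphi_e$ or $\theta_{\tau e}=\theta_{\iota e}\varphi'_e$, according to which end is nearer to $w$. Either equation gives (T1).
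- The group $H_v$ fixes the geodesic from $v$ to $w$ pointwise. So $\theta_v$ is a composite of isomorphisms in $\mathcal S(H_v)$, which gives (T2).

Lemma 4 gives an isomorphism $u:C(X)\to X_w$ in $\mathcal S(G_w)$ with $u\alpha=\theta$. Then $u\alpha_w=\theta_w=1$, so $\alpha_w$ is invertible. ∎

**Proof of Theorem B.** We first pass from the whole tree to orbit representatives. A $G$-system $X$ gives the gluing datum
$$[X]=\big((X_v)_{v\in V_0},\ (t_e^{-1}\varphi_e)_{e\in E_0}\big).$$
Every datum is isomorphic to one of this form. Indeed, Lemma 2 lets us represent its vertex objects by good modules and its edge isomorphisms by homomorphisms $\psi_e:X_{\iota e}\to X_{e^+}$. Induce the modules to a family over $V$, put $\varphi_e=t_e\psi_e$ for $e\in E_0$, and translate to the other edges.

Any $kG$-linear (chain) map $\theta:X\to M$ satisfies $\theta_{e^+}t_e^{-1}\varphi_e=t_e^{-1}\theta_{\tau e}\varphi_e$. Also, (T1) and (T2) need only be checked on orbit representatives. Hence
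$$\theta\text{ is a trivialisation}\iff(\theta_v)_{v\in V_0}\text{ is an isomorphism }[X]\to R(M).\tag{5}$$

(i) By Lemma 5 and (5), $[X]\cong R(C(X))$.

(ii) By Lemma 2(a), we may assume that $M$ and $N$ are good. Let $X=kV\otimes M$ be the constant system, with $X_v=v\otimes M$ and $\varphi_e(\iota e\otimes x)=\tau e\otimes x$. Then $[X]=R(M)$. By (2), $C(X)$ is quasi-isomorphic to $M$, with $\alpha$ corresponding to $\varepsilon$.

Let $\sigma:R(M)\to R(N)$ be an isomorphism. Represent its components by homomorphisms $X_v\to N$ for $v\in V_0$, and extend them to a $kG$-map $\theta:X\to N$. By (5), $\theta$ is a trivialisation. Lemma 4 gives an isomorphism $u:M\to N$ in $\mathcal S(G)$ with $u\varepsilon=\theta$. Restricting this equation to $G_v$ and to the summand $v\otimes M$ gives $u|_{G_v}=\sigma_v$. ∎

## 4. Proof of Theorem A

The group $G$ is of type $\Phi$ by Lemma 1.

Write $\mathbf 1$ for the unit of $\mathcal S_V$. The isomorphism classes of gluing data form a (large) commutative monoid under
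$$(X,\varphi)\otimes(Y,\psi)=(X\otimes Y,\varphi\otimes\psi),$$
with identity $(\mathbf 1,1)=R(k)$. Since each $t_e$ acts diagonally on tensor products, $R$ is multiplicative. By Theorem B, it is bijective on isomorphism classes. It is therefore an isomorphism of monoids, and so **$R$ identifies $T(G)$ with the group of invertible classes of data.**

For $a,b\in\prod A(G_e)$ we have $(\mathbf 1,a)\otimes(\mathbf 1,b)\cong(\mathbf 1,ab)$. Thus $(\mathbf 1,a)$ is invertible, and the rule
$$R(\partial a)\cong(\mathbf 1,a)$$
defines a homomorphism $\partial:\prod A(G_e)\to T(G)$.

This is the map described in §1. With $K$ and $\varphi_e$ as chosen there, the translates of the $\varphi_e$ make $X=kV\otimes K$ a $G$-system. The stable isomorphism $K\cong k$ gives $[X]\cong(\mathbf 1,a)$. By the proof of Theorem B(i), $\partial a$ is the class of $C(X)$, which is the cone of (1).

It remains to check exactness at four places.

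**At $\prod A(G_v)$.** The kernel of $\iota^*-\tau^*$ is the automorphism group of the datum $(\mathbf 1,1)=R(k)$. By Theorem B(ii), this is the image of $A(G)$.

**At $\prod A(G_e)$.** The class $\partial a$ is trivial exactly when $(\mathbf 1,a)\cong(\mathbf 1,1)$. By definition, this means that $\tau^*\sigma\circ a=\iota^*\sigma$ for some $\sigma\in\prod A(G_v)$. Equivalently, $a$ lies in the image of $\iota^*-\tau^*$.

**At $T(G)$.** We have $rM\cong\mathbf 1$ exactly when $R(M)=(rM,c)$ is isomorphic to a datum of the form $(\mathbf 1,a)$. Equivalently, the class of $M$ lies in the image of $\partial$.

**At $\prod T(G_v)$.** The isomorphism $c:\iota^*rM\to\tau^*rM$ shows that the image of $r$ lies in the kernel of $\iota^*-\tau^*$.

Conversely, let the class of $X$ lie in that kernel, and let $X'$ be an inverse of $X$. The class of $X'$ also lies in the kernel, so there are gluing data $(X,\varphi)$ and $(X',\varphi')$. Their product has underlying object isomorphic to $\mathbf 1$. It is therefore isomorphic to some $(\mathbf 1,a)$, which is invertible. Hence $(X,\varphi)$ is invertible, so $(X,\varphi)\cong R(M)$ for an invertible $M$. In particular, $X\cong rM$. ∎
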